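\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}

\title{\textbf{Maxwell-Lorentz Dynamics of Rough Charges}\\
\large The Threshold for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how singular a rigid charge may be before its electrodynamics stops being deterministic. For compactly supported form factors in $H^s$, $s>-1/2$, we prove global existence, uniqueness and continuous dependence under a condition of Osgood type, which holds in particular for every square integrable form factor. The fields need only be locally square integrable, and self-fields may be kept or dropped. For two equal, spherically symmetric charges the condition is also necessary. Lipschitz dependence on the data requires square integrability, and even for a single charge no Sobolev space of negative order guarantees uniqueness.
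\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for $N$ rigid charges and their electromagnetic fields. Following Bauer, Deckert and D\"urr \cite{BDD}, we write $\text{ML}_\varrho$ for Maxwell-Lorentz theory with form factor $\varrho$, also known as the Abraham model \cite{Sp}, and $\text{ML-SI}_\varrho$ for the variant in which no charge feels its own field. For smooth $\varrho$ both theories have unique global solutions. For a point charge the self-force has no meaning. We ask where between these extremes determinism is lost.

The force on a charge at position $q$ is obtained by integrating the fields against $\varrho(\cdot-q)$. This integral is Lipschitz in $q$ for all square integrable fields only if $\varrho\in H^1$, and the usual fixed point argument ends there. It misses even the uniformly charged ball.

There is, however, more structure. By Gauss's law each field consists of a Coulomb field and of radiation. The radiation is faster than the charges, so it oscillates along every world line, and integration in time recovers one derivative. We shall see that the modes with $|k|\le R$ then separate two solutions at an exponential rate of order at most
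\[
\Lambda(R)=1+\Big(\int_{|k|\le R}|\hat\varrho(k)|^2\,d^3k\Big)^{1/2}.
\]
In analogy with Osgood's criterion for ordinary differential equations \cite{Os}, this leads to the condition
\begin{equation}\label{O}
\int_1^\infty\frac{dR}{R\,\Lambda(R)}=\infty. \tag{O}
\end{equation}
Among compactly supported form factors in $H^s$, $s>-1/2$, we prove that \eqref{O} implies global well-posedness. If $\varrho$ is radial and \eqref{O} fails, two equal charges resting on top of each other may either stay there or fly apart. For example, let $\varrho$ be radial, smooth away from the origin, and equal to $|x|^{-3/2}|\log|x||^\beta$ near it. Then solutions are unique for all $N$ and all data precisely if $\beta\le1/2$. They depend on the data in a locally Lipschitz way precisely if $\beta<-1/2$.

For one smooth charge and fields of finite energy, global existence and uniqueness are due to Komech and Spohn \cite{KS} and to Bauer and D\"urr \cite{BD}. The main theorem of \cite{BDD} covers $N$ charges with $\varrho_i\in C_c^\infty$, arbitrary couplings, and fields which lie with their curls in a polynomially weighted $L^2$ space. Falconi \cite{Fa} works in a scale of Sobolev spaces and needs $\varrho\in H^1$ for $L^2$ fields. The weakest regularity assumption known to us is that of Ammari, Falconi and Hiroshima \cite{AFH}, used again in \cite{JL}. They need $\varrho\in H^{1-r}$ if the fields have $r\in[0,1/2]$ derivatives in $L^2$. The results of \cite{Fa,AFH} are stated for non-relativistic kinetic energy. Our argument uses $|\dot q|<1$ and makes no claim about that model.

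The gain of regularity from slower-than-light motion is well known in Vlasov-Maxwell theory; see Glassey and Strauss \cite{GS}, Klainerman and Staffilani \cite{KlS}, and Bouchut, Golse and Pallard \cite{BGP}. Closest to our use of it is the work of Jabin and Masmoudi \cite{JM}, who construct a flow, defined almost everywhere, for test particles in a prescribed rough vacuum field. Here the system is fully coupled and every initial value is treated.

\section{Our Results}

We combine the fields of the $i$-th charge into $F_i=E_i+\ii B_i$ and put $L(v)F:=F-\ii v\wedge F$, so that $\re L(v)F=E+v\wedge B$. Given masses $m_i\ne0$ and couplings $e_{ij}\in\R$, the equations read
\begin{gather}
\partial_tF_i=-\ii\nabla\wedge F_i-4\pi v_i\,\varrho_i(\cdot-q_i),\qquad
\nabla\cdot F_i=4\pi\varrho_i(\cdot-q_i),\label{maxwell}\\
\dot q_i=v_i:=\frac{\sign(m_i)\,p_i}{\sqrt{m_i^2+p_i^2}},\qquad
\dot p_i=\sum_{j=1}^Ne_{ij}\re\int\varrho_i(x-q_i)L(v_i)F_j(x)\,d^3x.\label{lorentz}
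\end{gather}
The choice $e_{ij}=1$ gives $\text{ML}_\varrho$, and $e_{ij}=1-\delta_{ij}$ gives $\text{ML-SI}_\varrho$. The Fourier transform is the unitary one, and $B_r$ is the ball of radius $r$ about the origin. We fix a radial $0\le\eta\in C_c^\infty(B_1)$ of integral one. A superscript $\eps\in(0,1]$ denotes convolution with $\eps^{-3}\eta(\cdot/\eps)$.

\begin{definition}[Form Factors]
A form factor is admissible if it is a real, compactly supported distribution in $H^{-\alpha}(\R^3)$ for some $0<\alpha<1/2$. For admissible $\varrho_1,\dots,\varrho_N$ we fix a common $\alpha$ and a ball $B_a$ containing the supports, and put
\[
\gamma:=\tfrac12-\alpha,\qquad \kappa(k):=\max_i|\hat\varrho_i(k)|,\qquad
\Lambda(R):=1+\|\kappa\|_{L^2(B_R)}.
\]
Condition \eqref{O} refers to this $\Lambda$.
\end{definition}

Since $\kappa$ is locally bounded, admissibility gives, for $R\ge1$,
\begin{equation}\label{adm}
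\int\kappa^2\big(|k|^{-1}+|k|^{-2}\big)d^3k<\infty,\qquad
\int_{|k|>R}\frac{\kappa^2}{|k|}\,d^3k\le CR^{-2\gamma},\qquad \Lambda(R)\le CR^\alpha.
\end{equation}
In particular, the Coulomb force between overlapping charges is bounded.

\begin{definition}[Phase Space and Solutions]
Let $\cP$ be the set of all $\varphi=(q_i,p_i,F_i)_{1\le i\le N}$ with $q_i,p_i\in\R^3$, $F_i\in L^2_{loc}(\R^3,\mathbb C^3)$ and $\nabla\cdot F_i=4\pi\varrho_i(\cdot-q_i)$. A solution is a continuous map $t\mapsto\varphi_t$ from an interval to $\cP$ such that the $p_i$ are locally $\frac12$-H\"older continuous, $\dot q_i=v_i$, \eqref{maxwell} holds in the sense of distributions, and
\begin{equation}\label{weak}
p_i(t)-p_i(s)=\lim_{\eps\to0}\sum_je_{ij}\re\int_s^t\!\!\int\varrho_i^\eps(x-q_i)L(v_i)F_j(x)\,d^3x\,dt'.
\end{equation}
\end{definition}

If all $\varrho_i$ are in $L^2$, the force in \eqref{lorentz} is continuous in time. The H\"older condition is then automatic, $q_i\in C^2$, and \eqref{lorentz} holds at every instant.

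We write $\|\cdot\|$ for the norm of $\cH:=\bigoplus_i(\R^6\oplus L^2)$, and $\|\cdot\|_r$ for the seminorm obtained by replacing $L^2$ with $L^2(B_r)$. For a smooth weight $w>0$ with $w(x+y)\le(1+C_w|y|)^{P_w}w(x)$, the space $\cH_w$ of \cite{BDD} is obtained by replacing $L^2$ with $L^2(w\,d^3x)$. The free Maxwell group $W_t$ acts on the fields and leaves $q_i,p_i$ fixed. We can now state our two theorems.

\begin{theorem}[Global Existence and Uniqueness]\label{main}
Let $N$, $m_i\ne0$ and $e_{ij}$ be arbitrary. Let the $\varrho_i$ be admissible and satisfy \eqref{O}.
\begin{enumerate}[(i)]
\item \emph{(global existence)} Every $\varphi^0\in\cP$ is the value at $t=0$ of a solution $\varphi_t$ defined on $\R$.
\item \emph{(uniqueness)} Every solution with this initial value is a restriction of $\varphi_t$.
\item \emph{(continuity)} Let $T,r_0,K>0$, $r:=r_0+a+2T+2$, and
\[
\mathcal D:=\{\varphi^0\in\cP:\ \max_i|q_i^0|\le r_0,\ \|\varphi^0\|_{2r}\le K\}.
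\]
The map $\varphi^0\mapsto(\varphi_t-W_t\varphi^0)_{|t|\le T}$ from $(\mathcal D,\|\cdot\|_{2r})$ to $C([-T,T],\cH)$ is bounded and uniformly continuous. It is Lipschitz if all $\varrho_i$ are in $L^2$.
\item \emph{(weights)} If $\varphi^0\in\cP\cap\cH_w$, the solution lies in $C(\R,\cH_w)$. The solution map into $C([-T,T],\cH_w)$ is uniformly continuous on bounded subsets of $\cP\cap\cH_w$, and Lipschitz on them if all $\varrho_i$ are in $L^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let all masses be $1$. In each case below there is a $\tau>0$ such that the stated solutions exist on $[0,\tau]$, take values in $\cH$ and have $C^2$ world lines.
\begin{enumerate}[(i)]
\item \emph{(necessity of $L^2$)} Let $N=1$, $e_{11}=1$, and let $\varrho\notin L^2$ be admissible. There are a stationary solution $\varphi^*$ and solutions $\varphi^n$ with $\|\varphi^n_0-\varphi^*\|\to0$ and $\|\varphi^n_\tau-\varphi^*\|/\|\varphi^n_0-\varphi^*\|\to\infty$.
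\item \emph{(necessity of \eqref{O})} Let $N=2$, and let $\varrho_1=\varrho_2=\varrho$ be admissible and radial and violate \eqref{O}. Then both $\text{ML}_\varrho$ and $\text{ML-SI}_\varrho$ have two different solutions for which the charges start at rest at the origin with their Coulomb fields.
\item \emph{(one charge)} Let $N=1$ and $e_{11}=1$. For every $s<0$ there is an admissible $\varrho\in H^s$ for which some initial value has two different solutions.
\end{enumerate}
\end{theorem}

\begin{remark}
Unlike \cite{BDD}, we impose the Maxwell constraints from the start, because the proof uses them. We do not decide whether \eqref{O} is necessary for each individual non-radial form factor. For $N=1$ the threshold for uniqueness is located only on the Sobolev scale. A surface charge is not admissible and is not treated.
\end{remark}

Section \ref{tools} collects the linear estimates. The theorems are proved in Sections \ref{proofmain} and \ref{proofsharp}. The latter uses the energy identity of Section \ref{energy} and a lemma on ordinary differential equations from the appendix. We take the following special case of the main theorem of \cite{BDD} as known: for $\varrho_i\in C_c^\infty$ and initial fields in $H^1$ which satisfy the constraints, there is a solution in $C^1(\R,\cH)$ with $\nabla\wedge F_i(t)\in L^2$. We call these solutions \emph{smooth}.

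\subsection{The Fields along Time-like World Lines}\label{tools}

Free Maxwell fields obey the local energy inequality
\begin{equation}\label{local}
\|W_tF\|_{L^2(x+B_r)}\le\|F\|_{L^2(x+B_{r+|t|})}.
\end{equation}
It extends $W_t$ to $L^2_{loc}$. Applied after mollification, it also shows that distributional free solutions are determined by their initial values. Hence the fields of any solution are
\begin{equation}\label{duhamel}
F_j(t)=W_tF_j^0-4\pi\int_0^tW_{t-s}\,v_j(s)\varrho_j(\cdot-q_j(s))\,ds.
\end{equation}
The integral converges in $H^{-\alpha}$ and is supported in $q_j^0+B_{a+|t|}$. We split $F_j=F_j^\parallel+F_j^\perp$, where the Coulomb field $F_j^\parallel\in L^2$ is given by
\[
\hat F_j^\parallel=-4\pi\ii\,k|k|^{-2}\hat\varrho_j\,e^{-\ii k\cdot q_j}.
\]

\begin{lemma}[Reduction to Finite Energy]\label{reduce}
There is a bounded, uniformly continuous map $\varphi^0\mapsto\psi^0$ from $(\mathcal D,\|\cdot\|_{2r})$ to $\cP\cap\cH$, Lipschitz if all $\varrho_i\in L^2$, with the following property. On any subinterval of $[-T,T]$ containing $0$, $\varphi_t$ is a solution starting at $\varphi^0$ if and only if $\varphi_t-W_t(\varphi^0-\psi^0)$ is a solution starting at $\psi^0$.
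\end{lemma}

\begin{proof}
Moving $q_j^0$ by a distance $d$ changes $F_j^\parallel(0)$ in $L^2$ by at most $4\pi\|\kappa\min(d,2/|k|)\|_{L^2}$. This tends to zero with $d$, and is $O(d)$ if $\kappa\in L^2$. The field $G:=F_j^\perp(0)$ has no divergence, so it is the curl of the Poincar\'e potential $A(x)=\int_0^1s\,G(sx)\wedge x\,ds$. This holds for $G\in L^2_{loc}$ by mollification, because
\[
\|A\|_{L^2(B_{2r})}\le2r\int_0^1s^{-1/2}ds\ \|G\|_{L^2(B_{2r})}.
\]
Take $\chi\in C_c^\infty(B_{2r})$ equal to one on $B_r$. Define $\psi^0$ by replacing each $G$ with $\nabla\wedge(\chi A)=\chi G+\nabla\chi\wedge A$. For $|t|\le T$ the fields of $W_t(\varphi^0-\psi^0)$ have no divergence and vanish on $B_{r-T}$. This ball contains the supports of all $\varrho_i^\eps(\cdot-q_i(t))$, so these fields do not contribute to \eqref{weak}.
\end{proof}

In the rest of this subsection $\varphi^0\in\cP$ and $\|\varphi^0\|\le K$. We consider arbitrary $C^1$ world lines on $[0,T']$, $T'\le T$, which start at $q_i^0$ and satisfy
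\[
|v_i|\le1-\delta,\qquad H:=1+\max_i\sup_{s\neq t}\frac{|v_i(t)-v_i(s)|}{|t-s|^{1/2}}<\infty,
\]
where $v_i=\dot q_i$ and $0<\delta<1$. Their fields are defined by \eqref{duhamel}; the force law is not assumed. Constants $c,C>0$ may depend on $T,K,N,m_i,e_{ij},\alpha$ and $\kappa$. The form factors enter the estimates only through $|\hat\varrho_i|\le\kappa$, so the same constants serve for all $\varrho_i^\eps$.

Write $k\wedge{}=\ii|k|(P_+-P_-)$ with orthogonal projections $P_\pm$ on $\mathbb C^3$, and put $\theta_j^\pm:=k\cdot q_j(t)\pm|k|t$. Formula \eqref{duhamel} preserves the constraint and gives
\begin{equation}\label{fourier}
\hat F_j^\perp=\sum_\pm e^{\pm\ii|k|t}b_j^\pm,\qquad
b_j^\pm:=P_\pm\big(\hat F_j^0-4\pi\hat\varrho_j\,c_j^\pm\big),\qquad
c_j^\pm:=\int_0^te^{-\ii\theta_j^\pm}v_j\,ds.
\end{equation}
The force exerted by the mode $k$, and its impulse during an interval $I$, are
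\[
f_i(t,k):=\sum_je_{ij}\re\Big[\overline{\hat\varrho_i}\,e^{\ii k\cdot q_i}L(v_i)\hat F_j\Big],\qquad
\Pi_i(I,k):=\int_If_i(t,k)\,dt.
\]

\begin{lemma}[Nonresonance]\label{nonres}
Let $\theta=k\cdot q\pm|k|t$ with $k\ne0$ and $v=\dot q$. Let $u$ and $b$ be Lipschitz functions of $t\in I$, with $|u|,|v|\le1-\delta$. For a fixed matrix-valued affine function $A$,
\[
\Big|\int_Ie^{\ii\theta}A(v)b\,dt\Big|\le\frac C{\delta^2}\bigg[\frac1{|k|}\Big(\sup_I|b|+\int_I|\dot b|+\int_I|\dot u||b|\Big)+\int_I|v-u||b|\bigg].
\]
The same holds with $-\theta$ in place of $\theta$.
\end{lemma}

\begin{proof}
On the ball $|v|\le1-\delta$ the function $G(v):=A(v)/(v\cdot k/|k|\pm1)$ and its derivative are bounded by $C\delta^{-2}$. We have $A(v)=|k|^{-1}\dot\theta\,G(v)$ and $|\dot\theta|\le2|k|$. Replacing $G(v)$ by $G(u)$ costs the last term. What remains is $(\ii|k|)^{-1}\int_I(\frac d{dt}e^{\ii\theta})\,G(u)b\,dt$, which we integrate by parts.
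\end{proof}

\begin{lemma}[Low and High Frequencies]\label{freq}
For $R\ge1$ and intervals $I\subseteq[0,T']$,
\begin{align}
|c_j^\pm(t,k)|&\le C\delta^{-2}H(1+|k|)^{-1/2},\label{cbound}\\
\int_{|k|\le R}|\Pi_i(I,k)|\,d^3k&\le C|I|\Lambda(R)^2,\label{low}\\
\int_{|k|>R}|\Pi_i(I,k)|\,d^3k&\le C\delta^{-4}\big(|I|^{1/2}HR^{-\gamma}+|I|H^2R^{-2\gamma}\big).\label{high}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{duhamel}, $|\hat F_j|\le|\hat F_j^0|+4\pi T\kappa$. Schwarz's inequality then gives \eqref{low}.

For $|k|\le1$, \eqref{cbound} is trivial. Let $|k|\ge1$, continue $v$ as a constant beyond $T'$, and put $u(t):=|k|\int_t^{t+1/|k|}v$. Then $|u-v|\le H|k|^{-1/2}$ and $|\dot u|\le H|k|^{1/2}$. We use Lemma \ref{nonres} if $|I||k|\ge1$, and the trivial bound otherwise. In both cases
\begin{equation}\label{osc}
\Big|\int_Ie^{\pm\ii\theta}A(v)b\,dt\Big|\le\frac C{\delta^2}\bigg[\frac{|I|^{1/2}+|I|H}{|k|^{1/2}}\sup|b|+\frac{|I|}{|k|}\sup|\dot b|\bigg].
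\end{equation}
The choice $A(v)=v$, $b=1$ gives \eqref{cbound}. Hence, for all $k$,
\begin{equation}\label{bbound}
|b_j^\pm|\le|\hat F_j^0|+C\delta^{-2}H\kappa\,(1+|k|)^{-1/2},\qquad|\dot b_j^\pm|\le4\pi\kappa.
\end{equation}
Now apply \eqref{osc} with $\theta=\theta_i^\pm$, $A=L$ and $b=b_j^\pm$, multiply by $\kappa$, and integrate over $|k|>R$. By \eqref{adm}, the fields $F_j^\perp$ contribute at most
\[
C\delta^{-4}\big(|I|^{1/2}+|I|H\big)\big(R^{-\gamma}+HR^{-2\gamma}\big)
\]
to \eqref{high}. The Coulomb fields contribute at most $C|I|R^{-2\gamma}$. Since $|I|\le T$ and $H,R\ge1$, this proves \eqref{high}.
\end{proof}

By \eqref{bbound} and dominated convergence, $F_j\in C([0,T'],L^2)$. Moreover, $\Pi_i(I,\cdot)$ is integrable. By Plancherel's theorem the limit in \eqref{weak} therefore exists and is continuous in $s$ and $t$, and the force law is equivalent to
\begin{equation}\label{impulse}
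p_i(t)-p_i(s)=\int\Pi_i([s,t],k)\,d^3k.
\end{equation}

\begin{lemma}[Compactness]\label{compact}
Let $\varphi^n$ be solutions on $[0,T]$, either for the form factors $\varrho_i$ or for $\varrho_i^{\eps_n}$ with $\eps_n\to0$. Suppose that their initial values converge in $\cH$ and that their momenta are bounded in $C^{1/2}([0,T])$. Then a subsequence converges in $C([0,T],\cH)$ to a solution for the $\varrho_i$.
\end{lemma}

\begin{proof}
The quantities $\delta^{-1}$ and $H$ are bounded uniformly in $n$. By the Arzel\`a-Ascoli theorem we may assume that positions and momenta converge uniformly. The limiting initial value satisfies the constraints, and we define the limiting fields by \eqref{duhamel}. The explicit formulas show that $\hat F_j^n\to\hat F_j$ in each $L^2(B_R)$, uniformly in $t$. By \eqref{adm} and \eqref{bbound} the tails are uniformly small, so the convergence holds in $L^2$. In \eqref{impulse}, the integral over $|k|\le R$ converges, and the remainder is $O(R^{-\gamma})$ uniformly in $n$ by \eqref{high}.
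\end{proof}

\subsection{Proof of Global Existence and Uniqueness}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
The equations are invariant under $(t,q,p,F)\mapsto(-t,q,-p,\overline F)$. In view of this and of Lemma \ref{reduce}, it suffices to prove (i)--(iii) on $[0,T]$ for data with $\|\varphi^0\|\le K$, measuring distances in $\cH$. Uniqueness then makes the solutions for different $T$ consistent.

For general masses and couplings there is no positive conserved energy, so we first need a bound on the momenta.

\begin{lemma}[A Priori Bound]\label{apriori}
Assume \eqref{O}. Every solution on $[0,T']$, $T'\le T$, with $\|\varphi^0\|\le K$ and form factors $\varrho_i$ or $\varrho_i^\eps$, satisfies $\|p_i\|_{C^{1/2}([0,T'])}\le C$.
\end{lemma}

\begin{proof}
Put $P(t):=1+\max_i\sup_{[0,t]}|p_i|$. On $[0,t]$ we may take $\delta=cP(t)^{-2}$, and $H$ is finite by the definition of a solution. Recall that $v_i$ is a Lipschitz function of $p_i$. By \eqref{adm}, \eqref{low} and \eqref{high}, its increment over $I$ is at most
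\[
C\delta^{-4}(\xi+\xi^2),\qquad\text{where }\xi:=|I|^{1/2}(R^\alpha+HR^{-\gamma}).
\]
The increment is also at most $2$, and hence at most $C\delta^{-4}\xi$. Thus $H\le C_0\delta^{-4}(R^\alpha+HR^{-\gamma})$ for all $R\ge1$, with $C_0\ge1$. Choosing $R^\gamma=2C_0\delta^{-4}$ gives
\begin{equation}\label{Hbound}
H\le C\delta^{-2/\gamma}.
\end{equation}
We insert this into \eqref{high}. With $M:=8+8/\gamma$, \eqref{impulse} now yields
\[
P(t)\le C_1\big(\Lambda(R)^2+P(t)^MR^{-\gamma}\big)\qquad\text{for all }R\ge1.
\]
By \eqref{O} there are arbitrarily large $R$ with $\Lambda(R)\le(\log R)^2$. Fix one for which $P_*:=R^{\gamma/M}$ exceeds both $1+K$ and $C_1(\Lambda(R)^2+1)$. Then $P(0)<P_*$, and $P(t)=P_*$ is impossible. By continuity $P<P_*$ throughout. So $\delta^{-1}$ is bounded, and by \eqref{Hbound} so is $H$. Finally, \eqref{low} and \eqref{high} with $R=1$ bound the H\"older norm of $p_i$.
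\end{proof}

Assertion (i): The mollified initial fields lie in $H^1$, satisfy the constraints for $\varrho_i^\eps$, and converge in $L^2$. By Lemmas \ref{apriori} and \ref{compact}, a subsequence of the corresponding smooth solutions converges to a solution.

For assertions (ii) and (iii) we compare two solutions. The exponent in the next estimate must contain only the first power of $\Lambda(R)$ if we are to reach \eqref{O}.

\begin{lemma}[Stability]\label{stable}
Assume \eqref{O}. Let $\varphi,\tilde\varphi$ be solutions on $[0,T']$ whose initial values have norm at most $K$. Put
\[
d:=\|\varphi^0-\tilde\varphi^0\|,\qquad y:=\max_i|p_i-\tilde p_i|,\qquad D(t):=d+\sup_{[0,t]}y.
\]
For $R\ge1$, $\Lambda=\Lambda(R)$ and $0\le t_0\le t\le T'$,
\begin{align}
D(t)&\le C\Lambda^2\big(D(t_0)+R^{-\gamma}\big)e^{C\Lambda(t-t_0)},\label{stab1}\\
\|\varphi_t-\tilde\varphi_t\|&\le C\Lambda^2\big(D(t)+R^{-\gamma}\big).\label{stab2}
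\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{apriori} we may absorb $\delta^{-1}$ and $H$ into $C$. Then \eqref{bbound} shows that $\sup_t|b_j^\pm(t,\cdot)|$ and $F_j(t)$ have $L^2$ norm at most $C$. Put
\[
y_1(t):=d+\int_0^ty,\qquad y_2(t):=\int_0^ty_1,\qquad I:=[t_0,t],
\]
so that $|v_i-\tilde v_i|\le Cy$ and $|q_i-\tilde q_i|\le Cy_1$.

Let $u_i(t)$ be the velocity belonging to the momentum $p_i(0)+\int_{|k|\le R}\Pi_i([0,t],k)\,d^3k$. By \eqref{high}, this momentum differs from $p_i(t)$ by at most $CR^{-\gamma}$. By Schwarz's inequality its derivative is at most $C\Lambda\max_j\|F_j\|_{L^2}$. Hence
\[
|u_i|\le1-c,\qquad|u_i-v_i|\le CR^{-\gamma},\qquad|\dot u_i|\le C\Lambda.
\]
Dropping indices, we write
\[
e^{\ii\theta}A(v)-e^{\ii\tilde\theta}A(\tilde v)=e^{\ii\tilde\theta}\big(A(v)-A(\tilde v)\big)+e^{\ii\theta}A(v)\zeta,\qquad\zeta:=1-e^{\ii k\cdot(\tilde q-q)}.
\]
Here $|\zeta|\le\min(2,C|k|y_1)$ and $|\dot\zeta|\le C|k|y$. We apply Lemma \ref{nonres} with the amplitude $\zeta b$ and the above $u$, using $|\zeta|\le2$ in its last term. The factors $|k|$ cancel, and we obtain
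\begin{multline}\label{diff}
\Big|\int_I\big(e^{\ii\theta}A(v)-e^{\ii\tilde\theta}A(\tilde v)\big)b\,ds\Big|\\
\le C\sup|b|\Big(y_1(t)+\Lambda\int_Iy_1+R^{-\gamma}\Big)+C\sup|\dot b|\int_Iy_1.
\end{multline}
The same holds with the signs of both phases reversed. Taking $A(v)=v$, $b=1$ and $t_0=0$ gives $|c_j^\pm-\tilde c_j^\pm|\le C(y_1+\Lambda y_2+R^{-\gamma})$. The transformed Coulomb fields differ by at most $C\kappa y_1$. Therefore, at each time,
\begin{equation}\label{fielddiff}
\|\hat F_j-\hat{\tilde F}_j\|_{L^2(B_R)}\le C\Lambda\big(y_1+\Lambda y_2+R^{-\gamma}\big).
\end{equation}
Outside $B_R$ the $L^2$ norm of this difference is at most $C(d+R^{-\gamma})$, by \eqref{adm} and \eqref{cbound}. Since $y_1,y_2\le CD$, we obtain \eqref{stab2}.

Next we subtract the two versions of \eqref{impulse} on $I$. The modes $|k|>R$ contribute $O(R^{-\gamma})$. For $|k|\le R$ we split the difference of the forces according to
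\[
e^{\ii k\cdot\tilde q_i}L(\tilde v_i)\big(\hat F_j-\hat{\tilde F}_j\big)
+\big(e^{\ii k\cdot q_i}L(v_i)-e^{\ii k\cdot\tilde q_i}L(\tilde v_i)\big)\big(\hat F_j^\parallel+\hat F_j^\perp\big).
\]
After multiplication by $\overline{\hat\varrho_i}$ and integration over $I\times B_R$, this gives three terms.
\begin{itemize}
\item By \eqref{fielddiff}, the first is at most $C\Lambda^2\int_I(y_1+\Lambda y_2+R^{-\gamma})$.
\item The term with $\hat F_j^\parallel$ has integrand at most $C\kappa^2(y_1+y/|k|)$. By \eqref{adm} it is at most $C\Lambda^2\int_Iy_1+Cy_1(t)$.
\item For the term with $\hat F_j^\perp$ we use \eqref{diff} with $A=L$ and $b=b_j^\pm$. By \eqref{bbound} it is at most $C\Lambda(y_1(t)+R^{-\gamma})+C\Lambda^2\int_Iy_1$.
\end{itemize}
Altogether,
\[
y(t)\le y(t_0)+C\Lambda y_1(t)+C\Lambda^2R^{-\gamma}+C\int_I(\Lambda^2y_1+\Lambda^3y_2).
\]
Since $\dot y_1=y$ and $\dot y_2=y_1$, the function $Z:=y+\Lambda y_1+\Lambda^2y_2$ satisfies
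\[
Z(t)\le C\big(Z(t_0)+\Lambda^2R^{-\gamma}\big)+C\Lambda\int_{t_0}^tZ.
\]
Gr\"onwall's lemma and $Z(t_0)\le C\Lambda^2D(t_0)$ give \eqref{stab1}.
\end{proof}

If all $\varrho_i$ are in $L^2$, then $\Lambda$ is bounded. Taking $t_0=0$ and $R\to\infty$, and using $D(0)\le2d$, we obtain $\|\varphi_t-\tilde\varphi_t\|\le Cd$. This is the Lipschitz bound.

In general, put $d_n:=\exp(-2^n)$, $R_n:=d_{n+1}^{-1/\gamma}$ and $\Lambda_n:=\Lambda(R_n)$. Since
\[
\int_{R_n}^{R_{n+1}}\frac{dR}{R\Lambda(R)}\le\frac{2^{n+1}}{\gamma\Lambda_n},
\]
condition \eqref{O} gives $\sum_n2^n/\Lambda_n=\infty$. The sum still diverges when restricted to $\mathcal G:=\{n:\Lambda_n\le4^n\}$. Suppose that $n\in\mathcal G$, $D(t_0)=d_{n+1}=d_n^2$ and $D(t)=d_n$. Then \eqref{stab1} with $R=R_n$ reads
\[
\exp(2^n)\le C\,16^ne^{C\Lambda_n(t-t_0)}.
\]
For large $n$ this forces $t-t_0\ge c\,2^n/\Lambda_n$.

Given a large $n_0\in\mathcal G$, choose $n_1$ such that these lower bounds, summed over $n\in\mathcal G\cap[n_0,n_1]$, exceed $T$. The function $D$ is continuous and non-decreasing. Hence $2d\le d_{n_1+1}$ implies $D(T')<d_{n_0}$, and then \eqref{stab2} with $R=R_{n_0}$ gives
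\[
\sup_{t\le T'}\|\varphi_t-\tilde\varphi_t\|\le C\,16^{n_0}d_{n_0}.
\]
The right-hand side tends to zero as $n_0\to\infty$. This proves uniqueness and uniform continuity. Boundedness follows from Lemma \ref{apriori} and \eqref{bbound}.

Assertion (iv): Square \eqref{local} for $r=1$, multiply by $w(x)$ and integrate over $x$. This shows that $W_t$ is bounded on $\cH_w$, locally uniformly in $t$. It is strongly continuous because compactly supported fields are dense. For $\varphi^0\in\mathcal D$ and $|t|\le T$ the fields of $\varphi_t-W_t\varphi^0$ are supported in $B_r$. On $B_{2r}$ the weighted and unweighted norms are equivalent, so (iv) follows from (iii).
\end{proof}

\subsection{Proof of Optimality}\label{proofsharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
The results of Section \ref{tools} did not use \eqref{O}. We supplement them with estimates for slow motion.

\begin{lemma}[Slow Charges]\label{slow}
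Consider world lines on $[0,T']$, $T'\le1$, with Lipschitz velocities $|v_j|\le1/2$, and let $F_j^\perp(0)=0$. Put $V(t):=\sum_j(|v_j(0)|+\int_0^t|\dot v_j|)$. Let $S_i(t)$ be the contribution of the fields $F_j^\perp$ to the force $\int f_i\,d^3k$. Then
\[
|c_j^\pm|\le\frac{CV}{|k|},\qquad|S_i|\le CV,\qquad
\Big|\int_0^tS_i\Big|\le C(1+V(t))\sum_j\int_0^t|v_j|.
\]
The Coulomb forces are bounded by $C$, and the Coulomb self-force vanishes. All these forces are continuous in $t$. They converge at each $t$ if the velocities converge uniformly, the initial positions are fixed and $V$ stays bounded.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{nonres} with $A=1$ and $b=u=v_j$. It gives $|\hat F_j^\perp|\le CV\kappa/|k|$, while $|\hat F_j^\parallel|\le4\pi\kappa/|k|$. Since $\kappa^2/|k|$ is integrable, the bounds on the forces follow, and dominated convergence gives the continuity statements. For the third bound use Lemma \ref{nonres} with $A=L$, $u=v_i$ and $b=P_\pm c_j^\pm$, noting that $\sup|b|$ and $\int|\dot b|$ are at most $\int_0^t|v_j|$. The integrand of the Coulomb self-force is odd in $k$.
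\end{proof}

Consider the smooth solutions for $\varrho^\eps$ which start at $q_j=0$ with Coulomb fields and momenta $|p_j^0|\le\tau$. As long as $V\le1/2$, Lemma \ref{slow} gives $\dot V\le\sum_j|\dot p_j|\le C$. So, for small $\tau$,
\begin{equation}\label{small}
V\le C\tau\le\tfrac12\quad\text{and}\quad|\dot p_j|\le C\qquad\text{on }[0,\tau],
\end{equation}
uniformly in $\eps$. By Lemma \ref{compact} we may pass to limits. These again satisfy \eqref{small}, and by Lemma \ref{slow} their world lines are $C^2$. We write $\lambda(R):=\|\hat\varrho\|_{L^2(B_R)}=\Lambda(R)-1$, and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ for the standard basis. The state $\varphi^*$, with all charges at rest at the origin and carrying their Coulomb fields, is stationary.

\medskip
Assertion (i): For $0<\mu\le\tau$ and $l=1,2,3$, let $\varphi^{(l)}$ be a solution obtained in this way with $p^0=\mu\mathbf e_l$. Its initial distance from $\varphi^*$ is $\mu$. Lemma \ref{slow} gives $|p(t)-\mu\mathbf e_l|\le C\int_0^t|p|$, so that $q^{(l)}(\tau)=\mu\tau(\mathbf e_l+O(\tau))$. Fix $\tau$ so small that $|q^{(l)}(\tau)|\le\mu$ and $\sum_l(k\cdot q^{(l)}(\tau))^2\ge\mu^2\tau^2|k|^2/4$ for all $k$. Since $F^\parallel$ and $F^\perp$ lie in orthogonal subspaces,
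\[
\sum_l\|\varphi^{(l)}_\tau-\varphi^*\|^2\ge16\pi^2\sum_l\int_{|k|\le1/\mu}\frac{|\hat\varrho|^2}{|k|^2}\big|e^{-\ii k\cdot q^{(l)}(\tau)}-1\big|^2d^3k\ge c\mu^2\tau^2\lambda(1/\mu)^2.
\]
As $\varrho\notin L^2$, we have $\lambda(1/\mu)\to\infty$ for $\mu\to0$.

\medskip
Assertion (ii): Take the smooth solution with $p_1^0=-p_2^0=\mu\mathbf e_3$, $0<\mu\le\tau$. Its data are invariant under rotations about the third axis, and under the half turn about the first axis combined with an exchange of labels. Uniqueness for $\varrho^\eps$ gives $q_1=-q_2=z\mathbf e_3$ and $p_1=-p_2=p\mathbf e_3$. The Coulomb energy released by the separation is
\[
U(z):=4\pi\int|\hat\varrho^\eps|^2\,\frac{1-\cos(2k_3z)}{|k|^2}\,d^3k\ \ge\ c\int|\hat\varrho^\eps|^2\min(z^2,|k|^{-2})\,d^3k.
\]
The inequality holds because $\varrho^\eps$ is radial and the spherical mean of $\cos(2k_3z)$ is $\sin(2|k|z)/(2|k|z)$. Since $e_{12}=e_{21}=1$ and $e_{11}=e_{22}\le1$, conservation of the energy \eqref{E} yields
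\begin{equation}\label{balance}
2\sqrt{1+p^2}-2\sqrt{1+\mu^2}\ge U(z)-\frac1{8\pi}\|F_1^\perp+F_2^\perp\|_{L^2}^2.
\end{equation}

We show that radiation carries off only a small part of $U$. Suppose that $\dot z>0$ on $[0,t)$, with $t\le\tau$. We have
\[
c_1^\pm+c_2^\pm=-2\ii\,\mathbf e_3\int_0^te^{\mp\ii|k|s}\,\dot z\sin(k_3z)\,ds.
\]
Integrate the exponential by parts. Since $|\sin(k_3z(s))|\le|k|z(t)$ and $\int_0^t\dot z^2\le Vz(t)$, the result is bounded by $CVz(t)$. By Lemma \ref{slow} it is also bounded by $CV/|k|$. With \eqref{fourier} and \eqref{small} we obtain
\[
\|F_1^\perp(t)+F_2^\perp(t)\|_{L^2}^2\le C\tau^2U(z(t)).
\]
For small $\tau$, independent of $\eps$ and $\mu$, the right-hand side of \eqref{balance} is therefore at least $U/2$. This implies $p(t)\ge\mu$, so $\dot z$ has no first zero in $[0,\tau]$. It also implies $p^2\ge U/2$.

Letting $\eps\to0$ along a subsequence, we obtain a solution for $\varrho$ with $\dot z\ge\mu/2$ and $\dot z\ge c\,z\,\lambda(1/z)$ on $(0,\tau]$. Since $\hat\varrho$ is analytic and not identically zero, $\lambda$ is positive. Integration gives
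\[
ct\le\int_0^{z(t)}\frac{dz}{z\,\lambda(1/z)}=\int_{1/z(t)}^\infty\frac{dR}{R\,\lambda(R)}.
\]
As \eqref{O} fails, the last integral tends to zero with $z(t)$. So for each $t>0$, $z(t)$ has a positive lower bound independent of $\mu$. Now let $\mu\to0$ and apply Lemma \ref{compact} once more. The limit starts at $\varphi^*$ and has $z(t)>0$ for $t>0$, so it differs from the stationary solution.

\medskip
Assertion (iii): We place the charge at a node of a standing wave which amplifies small displacements infinitely often in finite time. Let $\alpha:=\min(|s|,1/4)$, and take $g,\nu,\Phi,X^0,Y$ from Lemma \ref{amplifier}.

\emph{The form factor.} Let $\Omega$ consist of the four unit vectors $(\pm1,0,\pm1)/\sqrt2$. With $\chi:=\eta*\eta$ and $r_l:=|g_l|^{1/2}(1+|l|)^{\alpha/2}$, put
\[
\varrho(x):=\chi(x)\sum_{\omega\in\Omega}\sum_{l\in\mathbb Z}r_l\,e^{\ii l\omega\cdot x},\qquad\text{so that}\qquad
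\hat\varrho(k)=\sum_{\omega,l}r_l\,\hat\chi(k-l\omega).
\]
Then $\varrho$ is real, compactly supported and even in each coordinate. Since $\hat\chi$ is a non-negative Schwartz function, $|\hat\varrho(k)|^2\le C\sum r_l^2\hat\chi(k-l\omega)$. Hence
\[
\|\varrho\|_{H^{-\alpha}}^2\le C\sum_lr_l^2(1+|l|)^{-2\alpha}=C\sum_l|g_l|(1+|l|)^{-\alpha}<\infty.
\]

\emph{The wave.} The numbers $\sigma_l:=(2\pi)^{3/2}\hat\varrho(l\omega)$ do not depend on $\omega\in\Omega$, are even in $l$, and satisfy $\sigma_l\ge r_l$. Put $h_l:=g_l/\sigma_l$, with $h_l:=0$ if $g_l=0$. Then $|h_l|^2\le|g_l|(1+|l|)^{-\alpha}$, so $h(t):=\sum h_le^{\ii lt}$ is a real function in $L^2_{loc}$. With $n_\omega:=\frac12(-\omega_1,0,\omega_3)$, which is orthogonal to $\omega$, the field
\[
F^{\rm in}(t,x):=\sum_{\omega\in\Omega}h(t+\omega\cdot x)\,(n_\omega-\ii\,\omega\wedge n_\omega)
\]
is a free Maxwell field without divergence. Integration against $\varrho^\eps(\cdot-q)$ replaces $h(t+\omega\cdot x)$ by a mollification of $g$, evaluated at $t+\omega\cdot q$. For $q=z\mathbf e_3$ the terms odd in $\omega_1$ cancel, including the whole magnetic field. If $0<t\le1/2$ and $|z|\le t/2$, the force exerted by $F^{\rm in}$ thus converges locally uniformly to $E(t,z)\mathbf e_3$, where
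\[
E(t,z):=\frac{g(t+z/\sqrt2)-g(t-z/\sqrt2)}{\sqrt2},\qquad|E(t,z)-g'(t)z|\le Cz^2t^{-1-2\nu}.
\]

We start from $q=p=0$ and the Coulomb field plus $F^{\rm in}(0)$. One solution is $z\equiv0$. For any motion on the third axis, the self-force of Lemma \ref{slow} has the form $S\mathbf e_3$, by symmetry under the half turn about that axis. We seek a second solution of
\begin{equation}\label{axis}
\dot p=E(t,z)+S,\qquad p=\dot z/\sqrt{1-\dot z^2},\qquad z(0)=\dot z(0)=0.
\end{equation}

\emph{The second solution.} We perturb $X^0$ in the manner of Levinson \cite{Le}. Let $C_2:=2+\sup_{0<t<1}|tg(t)|$ and
\[
\mathcal K:=\{v\in C([0,\tau]):\ |v(t)|\le C_2Y(t)/t\text{ for }t>0,\ \operatorname{Lip}(v)\le1\}.
\]
This set is non-empty, convex and compact. Note that $Y\le Ct^{2\nu+2}$ and $\int_0^tY(t')\,dt'/t'\le CY(t)$. For $v\in\mathcal K$ put $z:=\int_0^tv$ and $p:=v/\sqrt{1-v^2}$, let $S$ be the self-force of this motion, and define
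\[
\xi_1:=v-p+\int_0^tS,\qquad\xi_2:=E(t,z)-g'z.
\]
We have $V\le t$ and $|z|\le\int_0^t|v|\le CY$. For small $\tau$, Lemma \ref{slow} and the bound on $E$ give
\[
|\xi_1|\le CY,\qquad|\dot\xi_1|\le Ct,\qquad|\xi_2|\le CtY.
\]
Consider the linear system
\[
\dot Z=Q+\xi_1,\qquad\dot Q=g'Z+\xi_2.
\]
In the variables $X=(Z,\,t(Q-gZ))$ it becomes \eqref{linear}, with the additional term $\Xi:=(\xi_1,\,t\xi_2-tg\xi_1)$ on the right. Since $|\Xi|\le CY$, it has the solution
\[
X(t):=X^0(t)+\int_0^t\Phi(t,t')\Xi(t')\,dt',\qquad|X-X^0|\le CtY.
\]
Define $\Gamma v:=\dot Z=(tgX_1+X_2)/t+\xi_1$. Then
\[
|\Gamma v|\le(C_2-1+Ct)\,Y/t,\qquad
\Big|\frac d{dt}\Gamma v\Big|\le|g'Z|+|\xi_2|+|\dot\xi_1|\le Ct.
\]
So $\Gamma$ maps $\mathcal K$ into itself if $\tau$ is small. If $v_n\to v$ in $\mathcal K$, then $\Gamma v_n\to\Gamma v$ pointwise by Lemma \ref{slow} and dominated convergence, and uniformly by equicontinuity. Schauder's theorem provides a fixed point. For it $Z=z$ and $Q=p-\int_0^tS$, so \eqref{axis} holds and $z\in C^2([0,\tau])$. Moreover,
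\[
|z(2^{-n})|\ge(c-C2^{-n})\,Y(2^{-n})>0\qquad\text{for large }n.
\]

Finally we cut off the initial field as in Lemma \ref{reduce}. This changes no force and makes the energy finite. Equation \eqref{axis} gives \eqref{weak} between any two positive times. By the continuity noted before \eqref{impulse}, \eqref{weak} also holds from time zero.
\end{proof}

\section{Constants of Motion}\label{energy}

Suppose that $e_{ij}=e_{ji}$, and define on $\cH$
\begin{equation}\label{E}
\mathcal E:=\sum_i\sign(m_i)\sqrt{m_i^2+p_i^2}+\frac1{8\pi}\sum_{i,j}e_{ij}\re\langle F_i,F_j\rangle_{L^2}.
\end{equation}
For $\text{ML}_\varrho$ the second term is the energy of the total field. For $\text{ML-SI}_\varrho$ it is that energy with the self-terms deleted, a classical expression in theories without self-fields; compare \cite{WF}.

Along a smooth solution, the first term has time derivative
\[
\sum_{i,j}e_{ij}\int\varrho_i(x-q_i)\,v_i\cdot E_j(x)\,d^3x.
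\]
Since $-\ii\nabla\wedge$ is skew-adjoint and $e_{ij}$ is symmetric, the second term has the opposite derivative. So $\mathcal E$ is constant, as was used in \eqref{balance}. The finite-energy solutions of Theorem \ref{main} are limits of smooth solutions in $C([-T,T],\cH)$, and hence they also conserve $\mathcal E$.

\appendix
\section{A Parametric Amplifier}

The following construction combines two classical mechanisms, averaging in a rapidly oscillating field and parametric resonance \cite[\S\S27, 30]{LL}. System \eqref{linear} is the equation $\ddot z=g'z$, written for $X=(z,\,t(\dot z-gz))$.

\begin{lemma}[Amplification]\label{amplifier}
Let $0<\alpha<1/2$ and let $\nu\ge2/\alpha$ be an integer. There is a real $2\pi$-periodic distribution $g=\sum g_le^{\ii lt}$ with the following properties.
\begin{enumerate}[(i)]
\item We have $\sum_l|g_l|(1+|l|)^{-\alpha}<\infty$. On $(0,1)$, $g$ is smooth and $|g^{(j)}(t)|\le Ct^{-1-j\nu}$ for $j=0,1,2$.
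\item Let $\Phi(t,s)$ be the propagator of
\begin{equation}\label{linear}
\dot X=\frac1t\begin{pmatrix}tg&1\\-t^2g^2&1-tg\end{pmatrix}X.
\end{equation}
There are $\tau_0>0$ and a solution $X^0\neq0$ such that $Y:=|X^0|$ satisfies, for $0<s\le t\le\tau_0$ and all large $n$,
\[
|\Phi(t,s)|\le C\frac{Y(t)}{Y(s)},\qquad Y(s)\le C\Big(\frac st\Big)^{2\nu+2}Y(t),\qquad|X_1^0(2^{-n})|\ge cY(2^{-n}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a real $\beta\in C_c^\infty((1,2))$, to be chosen, periodize
\[
g(t):=\sum_{n\ge1}2^n\beta(2^nt)\cos(2^{\nu n}t).
\]
The terms have disjoint supports, which gives the pointwise bounds. The $l$-th Fourier coefficient of the $n$-th term is at most $C\sum_\pm(1+2^{-n}|l\pm2^{\nu n}|)^{-2}$. Multiply by $(1+|l|)^{-\alpha}$ and sum over $l$. The range $|l|\ge2^{\nu n-1}$ contributes at most $C2^{(1-\alpha\nu)n}$, and the rest at most $C2^{(2-\nu)n}$. Both are $O(2^{-n})$. So the series converges as a distribution and (i) holds.

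(ii) Put $M_n:=\Phi(2^{1-n},2^{-n})$. In the variable $\sigma=2^nt\in[1,2]$ we have $tg=\sigma\beta(\sigma)\cos(2^{(\nu-1)n}\sigma)$. As $n\to\infty$, $tg\to0$ and $t^2g^2\to\sigma^2\beta^2/2$ weak-$*$ in $L^\infty$. Solutions with a fixed value at $\sigma=1$ are uniformly Lipschitz in $\sigma$. Passing to the limit in the integral equation shows that $M_n\to M$, where
\[
M:(z(1),z'(1))\mapsto(z(2),2z'(2))\qquad\text{for}\qquad z''=-\tfrac12\beta^2z.
\]
If $\frac12\int\beta^2=J$ and the support of $\beta$ shrinks to the point $3/2$, then $M$ tends to
\[
\begin{pmatrix}1-J/2&1-J/4\\-2J&2-J\end{pmatrix}.
\]
Choose first $J$ large, then $\beta$, then $n_0$. In this way all entries of $-M_n$ lie in $[2^{2\nu+2},C]$ for $n\ge n_0$. Put $\tau_0:=2^{1-n_0}$.

Let $\mathcal C$ be the closed positive quadrant. The closed cones $(-M_{n_0})\cdots(-M_n)\mathcal C$ decrease with $n$, so they share a unit vector. Take it as $X^0(\tau_0)$. Then $X^0(2^{-n})\in\pm\mathcal C$ for all $n\ge n_0-1$. Since $X^0(2^{-n})=M_{n+1}X^0(2^{-n-1})$, the two components of this vector are comparable uniformly in $n$, and its $\ell^1$ norm is at least $2^{2\nu+2}$ times that of $X^0(2^{-n-1})$. This gives the last two estimates at dyadic times.

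A matrix $A$ with non-negative entries satisfies $|A|\le C|A\xi|/|\xi|$ whenever $\xi\in\mathcal C\setminus\{0\}$ has comparable components. Applied to products of the $-M_n$, this gives the first estimate at dyadic times. Within one dyadic interval $\Phi$ and its inverse are uniformly bounded, because $tg$ is bounded. The first two estimates therefore hold at all times.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AFH} Z.~Ammari, M.~Falconi, F.~Hiroshima, Towards a derivation of Classical ElectroDynamics of charges and fields from QED, arXiv:2202.05015.
\bibitem{BDD} G.~Bauer, D.-A.~Deckert, D.~D\"urr, Maxwell-Lorentz dynamics of rigid charges, \emph{Comm. Partial Differential Equations} 38 (2013); arXiv:1009.3105.
\bibitem{BD} G.~Bauer, D.~D\"urr, The Maxwell-Lorentz system of a rigid charge, \emph{Ann. Henri Poincar\'e} 2 (2001), 179--196.
\bibitem{BGP} F.~Bouchut, F.~Golse, C.~Pallard, Nonresonant smoothing for coupled wave + transport equations and the Vlasov-Maxwell system, \emph{Rev. Mat. Iberoamericana} 20 (2004), 865--892.
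\bibitem{Fa} M.~Falconi, Global solution of the electromagnetic field-particle system of equations, \emph{J. Math. Phys.} 55 (2014); arXiv:1311.1675.
\bibitem{GS} R.~Glassey, W.~Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, \emph{Arch. Rational Mech. Anal.} 92 (1986), 59--90.
\bibitem{JM} P.-E.~Jabin, N.~Masmoudi, DiPerna-Lions flow for relativistic particles in an electromagnetic field, arXiv:1205.5244.
\bibitem{JL} L.~Jougla, N.~Leopold, Classical limit of the Pauli-Fierz dynamics, arXiv:2605.00228.
\bibitem{KlS} S.~Klainerman, G.~Staffilani, A new approach to study the Vlasov-Maxwell system, \emph{Commun. Pure Appl. Anal.} 1 (2002), 103--125.
\bibitem{KS} A.~Komech, H.~Spohn, Long-time asymptotics for the coupled Maxwell-Lorentz equations, \emph{Comm. Partial Differential Equations} 25 (2000), 559--584.
\bibitem{LL} L.~D.~Landau, E.~M.~Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon, 1976.
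\bibitem{Le} N.~Levinson, The asymptotic nature of solutions of linear systems of differential equations, \emph{Duke Math. J.} 15 (1948), 111--126.
\bibitem{Os} W.~F.~Osgood, Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung, \emph{Monatsh. Math. Phys.} 9 (1898), 331--345.
\bibitem{Sp} H.~Spohn, \emph{Dynamics of Charged Particles and Their Radiation Field}, Cambridge University Press, 2004.
\bibitem{WF} J.~A.~Wheeler, R.~P.~Feynman, Classical electrodynamics in terms of direct interparticle action, \emph{Rev. Mod. Phys.} 21 (1949), 425--433.
\end{thebibliography}

\end{document}
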